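\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\MSO}{\mathrm{MSO}_1}
\newcommand{\CMSO}{\mathrm{CMSO}_1}
\newcommand{\CMSOtwo}{\mathrm{CMSO}_2}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\EqGC}{\mathsf{EqGC}}
\newcommand{\DefSP}{\mathsf{DefSP}}
\newcommand{\DefEq}{\mathsf{DefEqGC}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Joins}{\mathsf{Joins}}
\newcommand{\Cycle}{\mathsf{Cycle}}
\DeclareMathOperator{\tw}{tw}
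\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\ctw}{ctw}
\DeclareMathOperator{\gcw}{gcw}
\DeclareMathOperator{\cbl}{cbl}

\title{\bfseries Model Checking for Metric Extensions of MSO\\
via Definable Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Ordyniak, and Siebertz recently extended Courcelle's theorems by two
metric predicates: $\SP$, for shortest paths, and $\EqGC$, for equality of
distances on a geodesic cycle. They showed that model checking, additive
optimization, and counting are fixed-parameter tractable for
$\CMSOtwo[\SP,\EqGC]$ in formula length plus bag-connected treewidth, and for
$\CMSO[\SP,\EqGC]$ in formula length plus geodesic cliquewidth.

We give a short proof of this theorem. Both predicates compare the sizes of two
vertex sets, and we define both from a single $\MSO$ formula that asks for a
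definable injection from one set into the other. This formula is sound on every
graph. One parity argument shows that the required injections exist when short
cycles generate the cycle space. The proof needs no integer potentials, no
lifting of modular labelings, and no algorithm for cycle bases.
\end{abstract}

\noindent\textbf{Keywords:} monadic second-order logic, shortest paths, geodesic
cycles, layering partitions, bag-connected treewidth, model checking.

\section{Introduction}

\paragraph{Courcelle's theorem and metric extensions.}
A problem that can be written in counting monadic second-order logic is
fixed-parameter tractable in treewidth if the formula may quantify over edge sets
($\CMSOtwo$), and in cliquewidth if it quantifies only over vertices and vertex
sets ($\CMSO$)~\cite{Cou90,CMR00}. Many problems about shortest paths fall
outside these theorems, because the logics cannot compare the lengths of two long
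paths. Chakraborty, Ordyniak, and Siebertz~\cite{COS26} therefore add two atoms.
\begin{itemize}
\item $\SP(P,s,t)$ holds if $P$ is the vertex set of a shortest $s$-$t$ path.
\item $\EqGC(C,x,y,u,v)$ holds if $G[C]$ is a geodesic cycle, the vertices
$x,y,u,v$ lie in $C$, and $d_G(x,y)=d_G(u,v)$.
\end{itemize}

\paragraph{Width parameters and the meta-theorem.}
The \emph{bag-connected treewidth} $\ctw(G)$ is the least width of a tree
decomposition whose nonempty bags induce connected subgraphs~\cite{DM18}. The
\emph{cycle-basis length} $\cbl(G)$ is the least $L\geq0$ such that the cycles of
length at most $L$ generate the binary cycle space. The \emph{geodesic
cliquewidth} is $\gcw(G):=\cw(G)+\cbl(G)$. We reprove the main theorem
of~\cite{COS26}, where $N$ denotes the binary length of the whole input.

\begin{restatable}[{\cite[Theorem~1.1]{COS26}}]{theorem}{maintheorem}
\label{thm:main}
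There is a computable function $f$ such that, given $G$ and $\varphi$, the tasks
of model checking, deciding whether a satisfying assignment exists, finding one
of minimum or maximum additive weight, and counting the satisfying or the optimum
assignments can all be solved
\begin{enumerate}[label=(\roman*)]
\item in time $f(|\varphi|+\ctw(G))N^{O(1)}$, and also in time
$f(|\varphi|+\tw(G)+\cbl(G))N^{O(1)}$, if $\varphi\in\CMSOtwo[\SP,\EqGC]$;
\item in time $f(|\varphi|+\gcw(G))N^{O(1)}$ if $\varphi\in\CMSO[\SP,\EqGC]$.
\end{enumerate}
\end{restatable}

Its consequences in~\cite{COS26} include algorithms for \textsc{Geodetic Set},
\textsc{Strong Metric Dimension}, and \textsc{Isometric Path Partition}.

\paragraph{Proof techniques.}
As in~\cite{COS26}, we eliminate the two atoms and then apply Courcelle's
theorems. The original proof certifies a shortest path by a labeling modulo $M$.
Since the labeling is guessed, one has to show that every admissible labeling
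lifts to an integer potential. This adapts work of Boulinier, Petit, and
Villain~\cite{BPV04} and requires a passage from binary cycle bases to integer
cycle sums. For $\EqGC$ there is a second certificate, which involves signed
differences of two oriented arcs, the extension of a Lipschitz function from the
cycle to the graph, and a second lifting. Finally, the modulus is computed from a
minimum cycle basis.

We replace these steps by one observation: if a formula defines an injection from
$A$ into~$B$, then $|A|\leq|B|$, whatever set parameters were guessed to define
it. So we never need to analyze a guessed labeling. We only need to exhibit one
good choice of parameters, and true distances modulo $2M$ will do. A shortest
path injects into every connected set containing its ends, by sending each vertex
to a vertex of the same breadth-first layer. Two equally long arcs of a geodesic
cycle are exchanged by a reflection, which preserves the layers around its
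center. Both maps are definable if the vertices to be matched can be joined
without moving $M$ layers away. We call the graphs with the relevant property
\emph{$M$-shallow} (Definition~\ref{def:shallow}) and show that they include all
graphs with $\cbl(G)<2M$. This gives the next two theorems, which contain
Theorems~1.5 and~1.6 of~\cite{COS26}.

\begin{restatable}{theorem}{sptheorem}\label{thm:sp}
For every $M\geq1$, we can construct an $\MSO$ formula $\DefSP_M$ with $O(M)$
symbols that is equivalent to $\SP$ on all $M$-shallow graphs, and in particular
on all graphs with $\cbl(G)<2M$.
\end{restatable}

\begin{restatable}{theorem}{eqtheorem}\label{thm:eq}
For every $M\geq1$, we can construct an $\MSO$ formula $\DefEq_M$ with $O(M)$
symbols that is equivalent to $\EqGC$ on all $M$-shallow graphs, and in
particular on all graphs with $\cbl(G)<2M$.
\end{restatable}

Shallowness can be tested by graph search, so the algorithm never computes a
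cycle basis. Our formula for $\SP$ has more alternations of set quantifiers than
the original one, which affects only the function~$f$.

\paragraph{Related work.}
From~\cite{COS26} we take the plan of eliminating the atoms, the storage of
distance residues in set variables, and the description of geodesic cycles
through $\SP$. The clusters used below are those of the layering partition of
Brandst\"adt, Chepoi, and Dragan~\cite{BCD99,CD00}. Our parity argument is a
variant of Tim\'ar's proof~\cite[Section~5]{Tim07} of a theorem of Babson and
Benjamini~\cite{BB99}, by which minimal cutsets are coarsely connected when short
cycles generate the cycle space. Comparing cardinalities through a definable map
is folklore. Our contribution is to combine these ideas into one formula that
handles both atoms. Gima~\cite{Gim26} studies a different extension of
$\mathrm{CMSO}$, by predicates for the minimum-size solutions of a formula; there
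the formula may not refer to quantified vertices such as the ends of a path.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes the background, and Section~\ref{sec:inj}
constructs the injection formula. We deduce Theorems~\ref{thm:sp}, \ref{thm:eq},
and~\ref{thm:main} in Sections~\ref{sec:sp}, \ref{sec:eq}, and~\ref{sec:mc},
respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and the cycle space}

Graphs are finite, simple, and undirected, and need not be connected. A vertex
set is \emph{connected} if it is nonempty and induces a connected subgraph. We
write $d_G(S,v)$ for the distance from a set $S$ to a vertex~$v$. A cycle is
\emph{geodesic} if any two of its vertices are joined, inside the cycle, by a
shortest path of~$G$. Shortest paths are induced, so we identify them with their
vertex sets.

The \emph{cycle space} consists of the edge sets in which all degrees are even,
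with symmetric difference as addition. It is generated by the cycles. The edges
that a closed walk traverses an odd number of times form an element of this
space, and the map $Z\mapsto|Z\cap F|\bmod 2$ is linear for every edge set~$F$.
Hence:
\begin{equation}\label{eq:parity}
\parbox{0.85\textwidth}{if every cycle of length at most $\cbl(G)$ has an even
number of edges in $F$, then every closed walk traverses edges of $F$ an even
number of times.}
\end{equation}

\subsection{Bag-connected treewidth}

The following bound is known from the work of Diestel and M\"uller~\cite{DM18}.
We include a direct proof.

\begin{lemma}\label{lem:ctw}
Every graph satisfies $\cbl(G)\leq2\ctw(G)$.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most $k$ whose nonempty bags are connected.
We show by induction on the number of bags that every cycle $Z$ is a sum of
cycles of length at most~$2k$. If $Z$ lies in a bag, its length is at most
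$k+1\leq2k$. Otherwise, let $B$ be a leaf bag, let $B'$ be its neighbor, and put
$U:=B\setminus B'$. The edges of $Z$ incident with $U$ split into paths of $G[B]$
with interior in $U$ and two distinct ends in $B\cap B'$. Close each of them by a
path of $G[B']$ to a cycle of length at most~$2k$. Adding these cycles to $Z$
leaves an element of the cycle space of $G-U$, and induction applies to $G-U$
with the bag $B$ removed.
\end{proof}

Thus $\tw(G)+\cbl(G)\leq3\ctw(G)$. Conversely, forests have $\ctw(G)\leq1$, and
all other graphs have $\ctw(G)\leq\tw(G)(\cbl(G)-2)$~\cite[Theorem~2]{HW16}. So
the two parameters in Theorem~\ref{thm:main}(i) are equivalent, although our
running-time bounds do not use this converse.

\subsection{Counting monadic second-order logic}

The logic $\MSO$ quantifies over vertices and vertex sets, and may use unary
input predicates. Adding tests $|X|\equiv a\pmod m$ gives $\CMSO$, and further
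adding quantification over edges and edge sets gives $\CMSOtwo$. We use
abbreviations such as $P\subseteq C$ and $a\in P\setminus Q$, and we write
$\Conn(K)$ for the usual $\MSO$ formula saying that $K$ is connected.

An assignment gives values $S_1,\ldots,S_r$ to the free set variables of a
formula. Its \emph{additive weight} is $\sum_i\sum_{a\in S_i}w_i(a)$, where the
$w_i$ are integer weights on vertices or edges, given in binary. Our only black
box is the standard form of Courcelle's theorems, which is also the one used
in~\cite{COS26}.

\begin{theorem}[\cite{Cou90,ALS91,CM93,Bod96,CMR00,CMR01,OS06,CE12}]
\label{thm:courcelle}
There is a computable nondecreasing function $g$ such that the tasks listed in
Theorem~\ref{thm:main} can be solved in time $g(|\psi|+\tw(G))N^{O(1)}$ for
$\psi\in\CMSOtwo$, and in time $g(|\psi|+\cw(G))N^{O(1)}$ for $\psi\in\CMSO$. No
decomposition of $G$ has to be supplied.
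\end{theorem}

\section{Comparing cardinalities in MSO}\label{sec:inj}

We first identify pairs of vertices that can be joined within a few breadth-first
layers. We then write a formula that matches such pairs.

\subsection{Clusters and bands}

A \emph{root} is a set $S$ consisting of one vertex or of two adjacent vertices.
Once a root is fixed, the \emph{level} of a vertex $v$ is $d_G(S,v)$. Along an
edge, the level changes by at most one. Two vertices of the same finite level $i$
lie in the same \emph{cluster} if they are joined by a walk through vertices of
level at least~$i$. The \emph{$M$-band around level $i$} is the subgraph induced
by the vertices whose level lies strictly between $i-M$ and $i+M$.

\begin{definition}\label{def:shallow}
Let $M\geq1$. A graph is \emph{$M$-shallow} if, for every root and every $i$,
each cluster of level $i$ lies in a single component of the $M$-band around
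level~$i$.
\end{definition}

\begin{lemma}\label{lem:shallow}
If $\cbl(G)<2M$, then $G$ is $M$-shallow.
\end{lemma}

\begin{proof}
Fix a root $S$ and two vertices $a,b$ in one cluster of level~$i$. Let $K$ be the
component of the $M$-band around level $i$ that contains~$a$. We show that
$b\in K$. This is clear for $i=0$, since $S$ is connected, so let $i\geq1$. Let
$D$ be the set of edges between levels $i-1$ and~$i$, and let $F\subseteq D$
consist of the edges whose end of level $i$ lies in~$K$.

Suppose that a cycle $Z$ of length less than $2M$ contains an edge of~$F$. Then
all vertices of $Z$ are within $M-1$ steps of a vertex of level $i$ in~$K$. So
$Z$ lies in the band, and hence in~$K$. Therefore $Z$ has the same edges in $F$
as in~$D$, and their number is even because $D$ is an edge cut.
By~\eqref{eq:parity}, every closed walk traverses edges of $F$ an even number of
times.

Now walk from $a$ to $b$ through levels at least $i$, descend from $b$ to $S$
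along a shortest path, move inside $S$ if necessary, and ascend to $a$ along a
shortest path. This closed walk traverses $D$ exactly twice, in the step down
from $b$ and in the step up to~$a$. The second of these edges is in~$F$. Hence so
is the first, which means that $b\in K$.
\end{proof}

\subsection{The injection formula}

Let $\bar X=(X_0,\ldots,X_{2M-1})$ be vertex-set variables, indexed modulo~$2M$.
We define
\begin{align*}
\Link_M(a,b,\bar X)&:=\bigvee_{j=0}^{2M-1}\Bigl(a,b\in X_j\wedge
  \exists K\,\bigl(\Conn(K)\wedge a,b\in K\wedge
  K\cap X_{j+M}=\varnothing\bigr)\Bigr),\\
\Inj_M(A,B)&:=\exists\bar X\ \forall a\in A\ \exists b\in B\ \forall a'\in A\
  \bigl(\Link_M(a',b,\bar X)\leftrightarrow a'=a\bigr).
\end{align*}
Thus two vertices are linked if they share a color and are joined by a path that
avoids the opposite color. We impose no condition on the sets~$X_j$. Both
formulas have $O(M)$ symbols.

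\begin{lemma}\label{lem:inj}
Let $A,B\subseteq V(G)$.
\begin{enumerate}[label=(\roman*)]
\item If $\Inj_M(A,B)$ holds, then $|A|\leq|B|$.
\item Let $G$ be $M$-shallow, and fix a root. If the vertices of $A$ have
pairwise distinct finite levels, and the cluster of each of them meets $B$, then
$\Inj_M(A,B)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose for every $a\in A$ a witness $b\in B$. Since $a$ is the only
vertex of $A$ linked to~$b$, the map $a\mapsto b$ is injective.

For (ii), let $X_j$ be the set of vertices whose level is finite and congruent to
$j$ modulo~$2M$. Given $a\in A$ of level $i$, choose $b\in B$ in its cluster.
Some component of the $M$-band around level $i$ contains both $a$ and $b$, and
this band avoids $X_{i+M}$. So $a$ is linked to~$b$. Conversely, suppose that
$a'\in A$ is linked to $b$ by a set~$K$. Then $a'\in X_i$, and $K$ has no vertex
of level $i-M$ or $i+M$. As $K$ is connected and contains $b$, it lies in the
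band. The only level in the band that is congruent to $i$ is $i$ itself. Hence
$a'$ has level $i$, and $a'=a$.
\end{proof}

\section{Defining shortest paths in MSO}\label{sec:sp}

\sptheorem*

A shortest $s$-$t$ path is a smallest connected set containing $s$ and~$t$. We
therefore put $\Joins(P,s,t):=\Conn(P)\wedge s,t\in P$ and
\[
\DefSP_M(P,s,t):=\Joins(P,s,t)\wedge
\forall Q\,\bigl(\Joins(Q,s,t)\rightarrow\Inj_M(P,Q)\bigr).
\]

\begin{proof}
Let $G$ be $M$-shallow; by Lemma~\ref{lem:shallow}, this covers the case
$\cbl(G)<2M$. Suppose that $\DefSP_M(P,s,t)$ holds. Taking a shortest $s$-$t$
path for $Q$, we get $|P|\leq d_G(s,t)+1$ from Lemma~\ref{lem:inj}(i). Since
$G[P]$ contains an $s$-$t$ path, that path is shortest and uses all of~$P$.

Conversely, let $P=v_0v_1\cdots v_r$ be a shortest path from $s$ to $t$, and let
$Q$ be a connected set containing $s$ and~$t$. With the root $\{s\}$, the vertex
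$v_i$ has level~$i$. Walk from $v_i$ to $t$ along~$P$, then from $t$ towards $s$
inside $Q$, and stop at the first vertex of level $i$ on this second part. Such a
vertex exists, because the level goes from $r$ to $0$ in steps of at most one.
The walk never drops below level $i$, so the cluster of $v_i$ meets~$Q$.
Lemma~\ref{lem:inj}(ii) now gives $\Inj_M(P,Q)$.
\end{proof}

\section{Defining guarded equidistance in MSO}\label{sec:eq}

\eqtheorem*

Let $\Cycle(C)$ say that $C$ is connected and that each of its vertices has
exactly two neighbors in~$C$. We compare two shortest arcs after discarding their
common part:
\begin{align*}
\DefEq_M(C,x,y,u,v):={}&\Cycle(C)\wedge
  \forall a,b\in C\ \exists R\subseteq C\ \DefSP_M(R,a,b)\\
&\wedge\exists P,Q\subseteq C\,\bigl(\DefSP_M(P,x,y)\wedge\DefSP_M(Q,u,v)\\
&\qquad\wedge\Inj_M(P\setminus Q,Q\setminus P)
  \wedge\Inj_M(Q\setminus P,P\setminus Q)\bigr).
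\end{align*}

\begin{proof}
Again let $G$ be $M$-shallow. By Theorem~\ref{thm:sp}, the first line says
exactly that $G[C]$ is a geodesic cycle. If the rest holds as well, then
$x,y,u,v\in C$, and Lemma~\ref{lem:inj}(i) gives
$|P\setminus Q|=|Q\setminus P|$. Hence $|P|=|Q|$, that is, $d_G(x,y)=d_G(u,v)$.

Conversely, suppose that $\EqGC(C,x,y,u,v)$ holds. Choose a shortest $x$-$y$ path
$P$ and a shortest $u$-$v$ path $Q$ inside~$C$. Number the vertices of the cycle
consecutively modulo $|C|$, and write $P=\{p,\ldots,p+k\}$ and
$Q=\{q,\ldots,q+k\}$. For $c:=p+q+k$, the reflection $\rho(z):=c-z$ exchanges $P$
and~$Q$. It therefore exchanges $P\setminus Q$ and $Q\setminus P$.

Take the root $S:=\{\lfloor c/2\rfloor,\lceil c/2\rceil\}$, which is preserved
by~$\rho$. Since the cycle is geodesic, the level of each of its vertices is the
distance from $S$ along the cycle. Let $a\in P\setminus Q$ have level~$i$. The
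vertices of $C$ of level $i$ are $\lfloor c/2\rfloor-i$ and $\lceil c/2\rceil+i$,
that is, $a$ and~$\rho(a)$. As $\rho(a)\in Q\setminus P$, no other vertex of
$P\setminus Q$ has level~$i$. Moreover, the vertices of $C$ of level at least $i$
form an arc or the whole cycle, so $\rho(a)$ lies in the cluster of~$a$.
Lemma~\ref{lem:inj}(ii) gives $\Inj_M(P\setminus Q,Q\setminus P)$, and
$\Inj_M(Q\setminus P,P\setminus Q)$ follows by symmetry.
\end{proof}

\section{Model checking, optimization, and counting}\label{sec:mc}

\maintheorem*

\begin{proof}
We try $M=1,2,\ldots$ until $G$ is $M$-shallow. Each test takes polynomial time:
there are $|V(G)|+|E(G)|$ roots, and for each root and each level $i$ we compare
the components of the $M$-band with those of the subgraph induced by the levels
at least~$i$. By Lemma~\ref{lem:shallow}, we stop with $M\leq\cbl(G)/2+1$.

Let $\psi$ arise from $\varphi$ by substituting $\DefSP_M$ for every $\SP$ atom
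and $\DefEq_M$ for every $\EqGC$ atom, with fresh bound variables that range over
vertices and vertex sets. Then $\psi$ has $O(M|\varphi|)$ symbols, and it lies in
$\CMSOtwo$ in case (i) and in $\CMSO$ in case~(ii). By Theorems~\ref{thm:sp}
and~\ref{thm:eq}, the formulas $\varphi$ and $\psi$ have the same free variables
and the same satisfying assignments in~$G$. So every task has the same answer for
both.

Applying Theorem~\ref{thm:courcelle} to $\psi$ gives the time bound
$f(|\varphi|+\tw(G)+\cbl(G))N^{O(1)}$ in case (i) and
$f(|\varphi|+\gcw(G))N^{O(1)}$ in case (ii), for a computable nondecreasing~$f$.
Since $\tw(G)+\cbl(G)\leq3\ctw(G)$ by Lemma~\ref{lem:ctw}, enlarging $f$ also
gives the bound in terms of $\ctw(G)$.
\end{proof}

\end{document}
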